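\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}[theo]{Algorithm}
\newtheorem{remark}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Split}{\mathtt{Split}}
\newcommand{\Merge}{\mathtt{Merge}}
\newcommand{\Var}{\operatorname{Var}}

\title{Polynomial-Time Monte Carlo Methods\\ for Large Percolation Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Below the critical point, the probability that the percolation cluster of the origin in $\Z^d$ has at least $n$ vertices is exponentially small, and direct simulation takes exponential time to see the event. We give a Monte Carlo algorithm that estimates this probability to relative error $\eps$, and samples the conditioned configuration, in time polynomial in $n$ and $1/\eps$. The bound holds in every fixed dimension, uniformly in $p\in(0,1)$. We deduce polynomial-time algorithms for the exponential decay rate and, at every subcritical $p$, for the probability of having exactly $n$ vertices. The method resembles an idea of Cox, Harris, Kyprianou and Wang for neutron transport: tilt by a guess at a Doob transform, and control the guess through a many-to-one formula. We work with a population of configurations that split and merge along depth-first explorations.
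\end{abstract}

\section{Introduction: The cluster size distribution}

This paper is about the simulation of large clusters in Bernoulli percolation. We show that the probability of seeing one can be estimated to a prescribed relative error in polynomial time, however small that probability is. The present section recalls the model and fixes our hypotheses. The main results are stated in Section \ref{sec:results}.

Declare each edge of $\Z^d$ open with probability $p$, independently, and let $C$ be the set of vertices joined to the origin by open paths. Write $p_c$ for the critical probability, and put
\[
T_n(p)=\bP_p(|C|\ge n),\qquad P_n(p)=\bP_p(|C|=n).
\]
These numbers describe the final size of an epidemic started by one individual, or the mass of a branched molecule before gelation; see \cite{Grimmett} for the general theory. When $p<p_c$ they are exponentially small in $n$, so only relative error is meaningful. We ask whether $T_n(p)$ admits a \emph{fully polynomial randomised approximation scheme}. This is an algorithm that is accurate to a factor $1\pm\eps$ with probability $1-\delta$, and runs in time polynomial in $n$, $1/\eps$ and $\log(1/\delta)$.

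It is convenient to work on a finite simple graph $G=(V,E)$ with $N=|V|$ vertices. Let $\bP$ be a product measure on $\{0,1\}^E$, and let $C_v(\omega)$ be the open cluster of $v$ in the configuration $\omega$. Define
\[
\tau_k=\frac1N\sum_{v\in V}\bP(|C_v|>k),\qquad k\ge0 .
\]
Thus $\tau_k$ is the probability that a uniformly chosen vertex lies in an open tree with $k$ edges, and $\tau_0=1$. Our target is $\tau_m$ for a given $m\ge1$. We make two assumptions.

\smallskip
{\bf (H1): Each edge $e$ is open with a rational probability $p_e\in(0,1)$, and some component of $G$ has more than $m$ vertices.}

\smallskip
{\bf (H2): A constant $K\ge1$ is given such that $\tau_k\tau_l\le K\tau_{k+l}$ whenever $k+l\le m$.}

\smallskip
Assumption (H1) ensures that $\tau_m>0$. Informally, (H2) says that one large cluster is not much less likely than two independent clusters of the same total size. On the lattice this follows from the classical concatenation argument \cite{KS}, which we recall in Appendix \ref{app:lattice}.

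\begin{lem}\label{lem:torus}
Let $n\ge2$ and $m=n-1$, and let $G$ be the $d$-dimensional torus of side $2n+1$, with every $p_e=p$. Then $\tau_k=T_{k+1}(p)$ for $k\le m$, and (H2) holds with $K=(2n)^{2d}$.
\end{lem}

In statements about running time, a draw from an explicitly listed rational distribution counts as one operation. Fair bits simulate such a draw to error $\eps$ with an overhead polynomial in its description and in $\log(1/\eps)$.

\section{Exploration and stochastic representation}

We need a way of taking a cluster apart into pieces that are themselves percolation configurations.

\subsection{The exploration process}

Fix an order on $E$. The \emph{exploration} from $o\in V$ is the following depth-first search. Initially $o$ is the current vertex and the only visited one. If the current vertex has an unqueried edge leading to an unvisited vertex, the first such edge is queried. If the answer is `open', we call the query a \emph{success}, and the other endpoint becomes visited and current. If there is no edge to query, the parent of the current vertex becomes current, or the search stops if the current vertex is $o$.

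\emph{Stage} $i$ consists of the queries after success $i-1$, up to and including success $i$. No edge is queried twice, and each query is determined by $o$ and the earlier answers. If all answers are read from $\omega$, then $k$ stages are completed if and only if $|C_o(\omega)|>k$.

\subsection{Exchanging two configurations}

Different stages may be read from different configurations. Fix $o\in V$, a configuration $\chi$, and a triple $\theta=(a,b,c)$ of integers with $a,b\ge0$ and $c\ge1$. We define two partial maps on pairs of configurations.
\begin{enumerate}
\item[(i)] To compute $\Split(\sigma,\tilde\sigma)$, explore from $o$, reading the first $a$ stages from $\chi$ and the next $b+c$ from $\sigma$. If all are completed, exchange the values of $\sigma$ and $\tilde\sigma$ on the edges queried in the last $c$ stages.
\item[(ii)] To compute $\Merge(\sigma',\sigma'')$, explore from $o$, reading $a$ stages from $\chi$, then $b$ from $\sigma'$, then $c$ from $\sigma''$. If all are completed, exchange the values of $\sigma'$ and $\sigma''$ on the edges queried in the last $c$ stages.
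\end{enumerate}
When $a=0$, the configuration $\chi$ is not used. The next lemma is a form of the decision-tree exchange of Gladkov and Zimin \cite{GZ}.

\begin{lem}\label{lem:exchange}
The maps $\Split$ and $\Merge$ are mutually inverse bijections between their domains. If $\Split(\sigma,\tilde\sigma)=(\sigma',\sigma'')$, then $\bP(\sigma)\bP(\tilde\sigma)=\bP(\sigma')\bP(\sigma'')$.
\end{lem}

\begin{proof}
Different stages query different edges. Hence $\sigma'$ agrees with $\sigma$ on the middle $b$ stages, and $\sigma''$ agrees with $\sigma$ on the last $c$. So $\Merge(\sigma',\sigma'')$ makes the same queries and undoes the exchange. The converse is identical. Exchanging coordinates preserves $\bP\otimes\bP$.
\end{proof}

\subsection{The hierarchy of branches}\label{sec:hierarchy}

Suppose that $|C_o(\omega)|>j$. The first $j$ successes $f_1,\dots,f_j$ are the edges of a tree rooted at $o$, in which every edge is immediately followed by its descendants. For an interval $I\subseteq\{1,\dots,j\}$, let $\Lambda_I$ be the set of edges queried in the stages of $I$. Let $v_I$ be the endpoint nearer to $o$ of the first tree edge of $I$. Call $I$ a \emph{branch} if its tree edges are some consecutive child edges of $v_I$ together with all their descendants.

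The whole interval $\{1,\dots,j\}$ is a branch. We divide a branch $I$ with $|I|\ge2$ into an initial interval $I'$ and a final interval $I''$ as follows. If $I$ contains at least two child edges of $v_I$, then $I'$ is the first of them together with its descendants. Otherwise $I'$ is the first edge alone. In both cases, each of $I'$ and $I''$ is a branch or a singleton.

Iterating gives a binary tree of intervals with singletons as leaves, which we call the \emph{hierarchy} of $(j,o,\omega)$. It has the following two properties.
\begin{enumerate}
\item[(B1)] The tree edges of any interval $I$ in the hierarchy form a tree containing $v_I$. Also $v_{I'}=v_I$, and $v_I=o$ for the whole interval.
\item[(B2)] If $|I|\ge2$, the tree edges outside $I$ form a (possibly trivial) tree containing $o$. This is because a branch is closed under taking descendants.
\end{enumerate}
We say that $\theta=(a,b,c)$ \emph{occurs} if the hierarchy divides $I=\{a+1,\dots,a+b+c\}$ into parts with $|I'|=b$ and $|I''|=c$.

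\section{Cluster size asymptotics and main results}\label{sec:results}

The following facts are known. Part (i) combines \cite{AN} with \cite{AB,Men}, and part (ii) is the ratio limit theorem of Madras \cite{Madras}.

\begin{theo}\label{thm:known}
Let $d\ge2$ and $0<p<p_c$.
\begin{enumerate}
\item[(i)] $T_n(p)$ decays exponentially in $n$.
\item[(ii)] The ratio $P_{n+1}(p)/P_n(p)$ converges as $n\to\infty$.
\end{enumerate}
\end{theo}

The decay rate
\[
\zeta(p)=-\lim_{n\to\infty}n^{-1}\log T_n(p)
\]
exists for every $p\in(0,1)$; see \cite{KS} or Lemma \ref{lem:rate}. Growing the cluster directly \cite{Leath} needs $e^{\zeta(p)n+o(n)}$ trials to reach size $n$ once. This difficulty is discussed in the review \cite{HG}, where it motivates heuristic resampling schemes. The question of Section 1 is its rigorous form. We know of no earlier algorithm with a proved polynomial bound at any $p\in(0,p_c)$, in any dimension $d\ge2$.

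Write $\langle p\rangle$ for the number of bits in the rational $p$. Our main result is the following.

\begin{theo}\label{thm:main}
Fix $d\ge1$. There are randomised algorithms which, given $n\ge2$, a rational $p\in(0,1)$ and $\eps,\delta\in(0,1/3]$, do the following.
\begin{enumerate}
\item[(i)] Return $\widehat T$ such that $|\widehat T-T_n(p)|\le\eps T_n(p)$ with probability at least $1-\delta$, in time polynomial in $n$, $\langle p\rangle$, $1/\eps$ and $\log(1/\delta)$.
\item[(ii)] Return a configuration on the edges of $[-n,n]^d$ whose law is within total variation distance $\eps$ of its law under $\bP_p(\,\cdot\mid|C|\ge n)$, in time polynomial in $n$, $\langle p\rangle$ and $\log(1/\eps)$.
\end{enumerate}
The polynomials depend only on $d$.
\end{theo}

Edges outside the box are independent of the conditioning. Note that $p$ may vary with $n$: it may approach $p_c$ at any rate, or be exponentially small.

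\begin{cor}\label{cor:main}
Fix $d\ge2$.
\begin{enumerate}
\item[(i)] For rational $p\in(0,1)$, the rate $\zeta(p)$ can be computed to additive error $\eps$, with probability $1-\delta$, in time polynomial in $\langle p\rangle$, $1/\eps$ and $\log(1/\delta)$.
\item[(ii)] For each fixed rational $p\in(0,p_c)$, both parts of Theorem \ref{thm:main} hold with the event $\{|C|=n\}$ in place of $\{|C|\ge n\}$. The degrees of the polynomials do not depend on $p$.
\end{enumerate}
\end{cor}

Section \ref{sec:importance} introduces the tilted measure, a Markov chain that preserves it, and a many-to-one lemma. Section \ref{sec:complexity} analyses the cost and proves the results above, first for a general graph satisfying (H1) and (H2). Section \ref{sec:discussion} compares the method with earlier ones and lists what remains open. The algorithms and the longer proofs are in the appendices.

\section{Importance sampling with a population of clusters}\label{sec:importance}

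Cox, Harris, Kyprianou and Wang \cite{CHKW} meet a similar obstacle in neutron transport, where their bound on the cost of simulating a subcritical reactor is exponential in the required accuracy. Their remedy \cite[\S\S7--8]{CHKW} is to simulate under a Doob transform built from a guess $h$ at the principal eigenfunction. Through a many-to-one formula, the efficiency is then controlled by a pointwise upper bound involving $h$. They also suggest combining the transform with interacting particles \cite[\S9]{CHKW}.

Our approach is similar in spirit. The exact Doob transform of the exploration depends on the whole explored set, and we cannot compute it. Our guess is that a piece with $k$ tree edges has importance about $1/\tau_k$, whatever its shape.

\subsection{The tilted measure}

A \emph{guide} is a list $h=(h_1,\dots,h_\ell)$ of positive rationals, where $\ell\le m$. We put $h_0=1$. The guide is \emph{admissible} if
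\begin{equation}\label{eq:admissible}
h_k\tau_k\le1\quad\text{for }k\le\ell,\qquad h_k\tau_k\ge\tfrac14\quad\text{for }k<\ell .
\end{equation}
No lower bound is imposed at $k=\ell$.

Let $\cX_0=\{\emptyset\}$. For $1\le k\le\ell$, let $\cX_k$ be the set of triples $(k,v,\omega)$ with $|C_v(\omega)|>k$. Elements of $\cX=\bigcup_k\cX_k$ are called \emph{particles}, and $k$ is the \emph{label}. Define a probability measure on $\cX$ by
\[
\pi(\emptyset)=\frac1Z,\qquad \pi(k,v,\omega)=\frac{h_k\bP(\omega)}{NZ},\qquad Z=\sum_{k=0}^{\ell}h_k\tau_k .
\]
For an admissible guide, $1\le Z\le m+1$. Moreover,
\begin{equation}\label{eq:ratio}
\pi(\cX_k)/\pi(\emptyset)=h_k\tau_k ,
\end{equation}
so samples from $\pi$ give estimates of $\tau_k$.

\subsection{The population chain}

We sample from $\Pi=\pi^{\otimes M}$, for a large $M$, using the Markov kernel $Q$ of Algorithm \ref{alg:step}. Particles with label $1$ are created and removed directly. A particle with label $b+c$ can be split into particles with labels $b$ and $c$, and the reverse move merges them.

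A split or merge consults a third particle, which it leaves unchanged. We call this particle the \emph{catalyst}. It supplies the configuration $\chi$ of Lemma \ref{lem:exchange}, and so plays the part of the previously explored region that obstructs a branch.

\begin{lem}\label{lem:rev}
The kernel $Q$ is reversible with respect to $\Pi$, is positive semidefinite on $L^2(\Pi)$, and commutes with permutations of the $M$ coordinates.
\end{lem}

\subsection{The many-to-one representation}

Fix $2\le j\le\ell$ and $\theta=(a,b,c)$ with $a\ge0$, $b,c\ge1$ and $a+b+c\le j$. Put $k=b+c$, and let $I,I',I''$ be the corresponding intervals. Let $\mu_{j,\theta}$ be the sub-probability measure
\[
\mu_{j,\theta}(y,\xi,\tilde\sigma)=\pi(y)\,\bP(\xi)\,\bP(\tilde\sigma)\,\one\{\theta\text{ occurs in the hierarchy of }y\},\qquad y=(j,o,\omega)\in\cX_j .
\]
The configurations $\xi$ and $\tilde\sigma$ provide fresh randomness.

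First exchange $\omega$ and $\xi$ on $\Lambda_I$. This gives $\chi$, equal to $\omega$ off $\Lambda_I$, and $\sigma$, equal to $\omega$ on $\Lambda_I$. Then exchange $\sigma$ and $\tilde\sigma$ on $\Lambda_{I''}$. This gives $(\sigma',\sigma'')=\Split(\sigma,\tilde\sigma)$, with parameters $o,\chi,\theta$. Set
\[
x=(k,v_I,\sigma),\qquad x'=(b,v_I,\sigma'),\qquad x''=(c,v_{I''},\sigma''),\qquad z=(j-k,o,\chi),
\]
with $z=\emptyset$ if $k=j$. By (B1) and (B2), all four are particles. We write $\mu_{j,\theta}[\,\cdot\,]$ for integration against $\mu_{j,\theta}$.

\begin{lem}[Many-to-one]\label{lem:m21}
Let the guide be admissible, and put $\kappa_0=64(m+1)^2N^2K^2$.
\begin{enumerate}
\item[(i)] For every function $u$ on $\cX$,
\[
\sum_{y\in\cX_j}\pi(y)u(y)=\sum_\theta\mu_{j,\theta}\big[u(x)-\one_{\{b>1\}}u(x')-\one_{\{c>1\}}u(x'')\big].
\]
\item[(ii)] On the support of $\mu_{j,\theta}$, the triples $(z,x,\tilde\sigma)$ and $(z,x',x'')$ determine each other. The mass of each such triple is at most
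\begin{equation}\label{eq:dom}
\kappa_0\,\pi(z)\min\big\{\pi(x)\pi(\emptyset)\bP(\tilde\sigma),\ \pi(x')\pi(x'')\big\}.
\end{equation}
\end{enumerate}
\end{lem}

Part (ii) is the pointwise bound on our guess. However deep a branch lies in the cluster, its two parts and the rest of the cluster have a polynomially bounded density with respect to three independent particles. The proof is in Appendix \ref{app:m21}.

\section{Complexity analysis of population Monte Carlo}\label{sec:complexity}

We begin with the rate of convergence of $Q$. Take $M=2r+1$ with $r\ge1$, and put
\begin{equation}\label{eq:constants}
\kappa=(m+1)\kappa_0,\qquad A=64\kappa m^7N^3,\qquad \gamma=12\kappa m^4\exp\Big(-\frac{r}{18\kappa^2m^8}\Big).
\end{equation}

\begin{theo}[Monte Carlo convergence]\label{thm:conv}
Assume (H1) and (H2), and let the guide be admissible. If $\nu$ is an exchangeable probability measure on $\cX^M$ with $\nu\le3\Pi$, then for all $t\ge0$,
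\[
\|\nu Q^t-\Pi\|_{\rm TV}\le3\Big(8M\gamma+e^{-t/(32M^2A^2)}\Big)^{1/2}.
\]
\end{theo}

The proof is in Appendix \ref{app:conv}.

\begin{remark}
The bound \eqref{eq:dom} alone would lose a factor $\kappa_0$ at every level of the hierarchy. The population removes this loss. When $M$ is much larger than $\kappa^2$, planting two particles of bounded density barely changes the law of the population. Each level then contributes a small additive error, and these errors can be summed using Lemma \ref{lem:m21}(i). \hfill$\diamond$
\end{remark}

Algorithm \ref{alg:anneal} provides the initial laws that Theorem \ref{thm:conv} requires, by switching the guide on gradually. Below, the \emph{input size} is the number of bits needed to describe $G$ and $(p_e)$.

\begin{lem}[Simulation cost per sample]\label{lem:cost}
Assume (H1) and (H2). Given an admissible guide and $\eps\in(0,1/3]$, one can generate a particle whose law is within total variation distance $\eps$ of $\pi$. The time is polynomial in the input size, the bit length of the guide, $K$ and $\log(1/\eps)$.
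\end{lem}

\begin{proof}
Algorithm \ref{alg:anneal} passes through at most $mM$ guides, all admissible. Let $\Pi_i$ and $Q_i$ correspond to the $i$th of them, and let $\Pi_0$ be the point mass at $(\emptyset,\dots,\emptyset)$.

From one guide to the next no weight decreases, and $Z\ge1$ increases by at most $1/M$. Hence
\[
\Pi_{i-1}\le(1+1/M)^M\,\Pi_i\le3\Pi_i .
\]
Let $\nu_i$ be the law of the population after the $i$th guide. Markov kernels contract total variation, so
\[
\|\nu_i-\Pi_i\|_{\rm TV}\le\|\nu_{i-1}-\Pi_{i-1}\|_{\rm TV}+\|\Pi_{i-1}Q_i^t-\Pi_i\|_{\rm TV}.
\]
The final error is therefore at most $mM$ times the bound in Theorem \ref{thm:conv}. It is at most $\eps$ if we take
\[
r=\lceil c_0\kappa^2m^8\log(\kappa/\eps)\rceil,\qquad t=\lceil c_0M^2A^2\log(\kappa/\eps)\rceil,
\]
with $c_0$ a large absolute constant. There are at most $mMt$ transitions, each taking polynomial time, and $m<N$.
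\end{proof}

It remains to find an admissible guide. We learn it one label at a time.

\begin{theo}[Monte Carlo complexity]\label{thm:general}
Assume (H1) and (H2), and let $\eps,\delta\in(0,1/3]$.
\begin{enumerate}
\item[(i)] One can estimate $\tau_m$ to relative error $\eps$, with probability at least $1-\delta$, in time polynomial in the input size, $K$, $1/\eps$ and $\log(1/\delta)$.
\item[(ii)] Let $v$ be uniform on $V$ and let $\omega\sim\bP$ be independent of it. One can sample $(v,\omega)$ conditioned on $|C_v(\omega)|>m$, to total variation distance $\eps$, in time polynomial in the input size, $K$ and $\log(1/\eps)$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) The number $\tau_1=N^{-1}\sum_v\big(1-\prod_{e\ni v}(1-p_e)\big)$ is explicit, and we set $h_1=1/\tau_1$.

Suppose that an exploration has completed $k-1$ stages. To complete another, some unqueried edge must be open, and this has conditional probability at most $N\tau_1$. Together with (H2), this gives
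\begin{equation}\label{eq:step}
\tau_1\tau_{k-1}/K\le\tau_k\le N\tau_1\tau_{k-1},\qquad 2\le k\le m .
\end{equation}

Assume inductively that $h_i\tau_i\in[1/4,1]$ for all $i<k$. Provisionally set $h_k=h_{k-1}/(N\tau_1)$. By \eqref{eq:step}, $h_k\tau_k\in[1/(4NK),1]$. So $(h_1,\dots,h_k)$ is admissible, and both $\pi(\emptyset)$ and $\pi(\cX_k)$ are at least $1/(4NK(m+1))$.

Use Lemma \ref{lem:cost} to draw $S$ independent particles, each with error $\delta/(2mS)$. By the Chernoff bound, some $S=O(NKm\,\eps^{-2}\log(m/\delta))$ ensures that the frequencies of $\emptyset$ and $\cX_k$ both have relative error at most $\eps/3$, except with probability $\delta/m$. Then \eqref{eq:ratio} yields an estimate $\hat\tau_k$ with $|\hat\tau_k-\tau_k|\le\eps\tau_k$. If either frequency is zero, we stop and report failure.

Now reset $h_k$ to the power of two for which $h_k\hat\tau_k\in(1/3,2/3]$. Since $\eps\le1/3$, we obtain $h_k\tau_k\in[1/4,1]$, and the induction continues. The total failure probability is at most $\delta$. Each $h_k$ is within a factor $4S$ of its provisional value, so bit lengths remain polynomial on every run.

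(ii) Run (i) with accuracy $1/3$ and failure probability $\eps/3$. On success, the final guide has $\pi(\cX_m)\ge1/(4(m+1))$. Draw $S'=\lceil4(m+1)\log(3/\eps)\rceil$ particles, each with error $\eps/(3S')$, and return the first with label $m$. For exact samples, such a particle exists with probability at least $1-\eps/3$, and it has the required law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} to the torus of Lemma \ref{lem:torus}. For (ii), translate the output so that $v=0$, and restrict it to the edges of $[-n,n]^d$. On both the torus and $\Z^d$, the conditioning event says that this box contains an open tree with $n$ vertices through the origin.
\end{proof}

For the decay rate we need a finite-size estimate, which is proved in Appendix \ref{app:lattice}.

\begin{lem}\label{lem:rate}
The limit $\zeta(p)$ exists. There is a constant $c_d$ such that, for all $p\in(0,1)$ and $j\ge1$,
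\[
\Big|\zeta(p)-\min_{j\le k<3j}\frac{-\log T_{k+1}(p)}{k}\Big|\le c_d\frac{\log(2j)}{j}.
\]
\end{lem}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (i), take $j$ of order $\eps^{-1}\log(1/\eps)$ in Lemma \ref{lem:rate}, and estimate each $T_{k+1}(p)$ to relative error $1/3$.

For (ii), the limit in Theorem \ref{thm:known}(ii) is less than $1$ by part (i) of that theorem. Since $T_n(p)=\sum_{k\ge n}P_k(p)$ for $p<p_c$, it follows that $\inf_nP_n(p)/T_n(p)>0$. The event $\{|C|=n\}$ is determined by the edges of $[-n,n]^d$. Samples from Theorem \ref{thm:main}(ii) therefore estimate $P_n(p)/T_n(p)$ to relative error, and rejection gives the law conditioned on $|C|=n$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Relation to existing Monte Carlo methods}

Besides \cite{CHKW}, several lines of work are close to ours or have supplied ingredients.
\begin{itemize}
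\item Pruned and enriched cluster growth \cite{HG,HNG} is the standard practical approach to large animals and subcritical clusters. It reaches thousands of sites, but we know of no polynomial bound on its variance.

\item Blanca, Cannon and Perkins \cite{BCP} sample connected subgraphs with weights exponential in their size. They work below the threshold of the regular tree, where the expected size is bounded, and they prove hardness on general bounded-degree graphs above it. Our clusters have a prescribed large size, and the geometry enters through (H2).

\item Randall and Sinclair \cite{RS} count self-avoiding walks in polynomial time, conditionally on an inequality analogous to (H2). The gradual learning of weights comes from their work and from \cite{JSV}. A partial walk has one growing end, whereas a partially explored cluster can have many, so their argument does not transfer.

\item Meel and de Colnet \cite{MdC} count words of a context-free language by sharing samples between sub-derivations. This suggested keeping a population of pieces. In a grammar the pieces combine freely. The branches of a cluster obstruct one another and share closed boundary edges, which is why we need the exchange map and the catalyst.

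\item Cutting and reattaching branches of a lattice tree is due to Janse van Rensburg and Madras \cite{JM}. Populations that evolve by exchanges between pairs are studied in \cite{CS}.
\end{itemize}

\subsection{Towards improved methods}

Our result concerns polynomial complexity and is not a practical proposal. The degree given by the proof exceeds one hundred when $d=2$, and we have run no experiments.

For $p>p_c$, the tail $T_n(p)$ is bounded below and is easy to estimate. The rare event in that phase is a large \emph{finite} cluster, whose cost is of surface order, and our method does not treat it. Nor do we treat $P_n(p_c)$. Finally, Lemma \ref{lem:exchange} uses independence, so random-cluster models would need a further idea.

\appendix

\section{Monte Carlo algorithms}

\begin{alg}[One transition of $Q$]\label{alg:step}
Given a guide and a population $\eta\in\cX^M$, proceed as follows. Whenever a required condition fails or a map is undefined, leave $\eta$ unchanged.

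\smallskip
{\bf Step 1:} Choose to hold, refresh, split or merge, with probabilities $\frac12,\frac14,\frac18,\frac18$. To hold is to do nothing.

\smallskip
{\bf Step 2 (refresh):} Choose a coordinate $i$ uniformly, and require $\eta_i\in\cX_0\cup\cX_1$. Resample $\eta_i$ from $\pi$ conditioned on $\cX_0\cup\cX_1$.

\smallskip
{\bf Step 3 (parameters of a split or merge):} Choose, independently and uniformly, an ordered triple $(i_1,i_2,i_3)$ of distinct coordinates, vertices $o,v,v''\in V$, and integers $a\in\{0,\dots,m-1\}$ and $b,c\in\{1,\dots,m\}$. Require $b+c\le\ell$. If $a\ge1$, require $\eta_{i_1}\ne\emptyset$ and let $\chi$ be its configuration. Put $R=h_bh_c/(Nh_{b+c})$.

\smallskip
{\bf Step 4 (split):} Require $\eta_{i_2}=(b+c,v,\sigma)$ for some $\sigma$, and $\eta_{i_3}=\emptyset$. Draw $\tilde\sigma\sim\bP$ and compute $(\sigma',\sigma'')=\Split(\sigma,\tilde\sigma)$. Require $x'=(b,v,\sigma')$ and $x''=(c,v'',\sigma'')$ to be particles. With probability $\min\{1,R\}$, set $(\eta_{i_2},\eta_{i_3})=(x',x'')$.

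\smallskip
{\bf Step 5 (merge):} Require $\eta_{i_2}=(b,v,\sigma')$ and $\eta_{i_3}=(c,v'',\sigma'')$ for some $\sigma',\sigma''$. Compute $(\sigma,\tilde\sigma)=\Merge(\sigma',\sigma'')$. Require $x=(b+c,v,\sigma)$ to be a particle. With probability $\min\{1,1/R\}$, set $(\eta_{i_2},\eta_{i_3})=(x,\emptyset)$.
\end{alg}

Step 2 takes polynomial time. The masses of $\cX_0$ and $\cX_1$ are in the known ratio $1:h_1\tau_1$. Within $\cX_1$, choose the vertex and its first open edge from their explicit joint law, close the earlier edges at that vertex, and sample all other edges independently.

\begin{proof}[Proof of Lemma \ref{lem:rev}]
The refresh move is a conditional resampling, so it is reversible. Fix the parameters of Step 3 and the catalyst. By Lemma \ref{lem:exchange}, the valid splits $(x,\tilde\sigma)$ correspond bijectively to the valid merges $(x',x'')$, and
\[
R\,\pi(x)\pi(\emptyset)\bP(\tilde\sigma)=\pi(x')\pi(x'').
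\]
Consequently
\begin{equation}\label{eq:balance}
\pi(x)\pi(\emptyset)\bP(\tilde\sigma)\min\{1,R\}
=\min\{\pi(x)\pi(\emptyset)\bP(\tilde\sigma),\ \pi(x')\pi(x'')\}
=\pi(x')\pi(x'')\min\{1,1/R\},
\end{equation}
which is detailed balance. Holding with probability $1/2$ makes $Q$ positive semidefinite. The coordinates are chosen uniformly, so $Q$ commutes with permutations.
\end{proof}

\begin{alg}[Sampling from $\pi$]\label{alg:anneal}
Given a guide $(h_1,\dots,h_\ell)$ and integers $M$ and $t$:

\smallskip
{\bf Step 1:} Set $\eta=(\emptyset,\dots,\emptyset)$.

\smallskip
{\bf Step 2:} For $k=1,\dots,\ell$ in turn, and for $i=1,\dots,M$ in turn, apply $t$ transitions of Algorithm \ref{alg:step} with the guide $(h_1,\dots,h_{k-1},ih_k/M)$.

\smallskip
{\bf Step 3:} Return $\eta_1$.
\end{alg}

\section{The many-to-one lemma}\label{app:m21}

\begin{proof}[Proof of Lemma \ref{lem:m21}]
(i) Fix $y=(j,o,\omega)$. For an interval $I$ of its hierarchy, consider the particle with label $|I|$ and root $v_I$ whose configuration equals $\omega$ on $\Lambda_I$ and is sampled afresh elsewhere. Let $U_y(I)$ be the expectation of $u$ at this particle.

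Given $y$, the expectations of $u(x)$, $u(x')$ and $u(x'')$ are $U_y(I)$, $U_y(I')$ and $U_y(I'')$. Every interval with at least two elements appears once as a parent. Except for the whole interval, it also appears once as a child. The sum over the triples $\theta$ that occur therefore telescopes to $U_y(\{1,\dots,j\})$.

The event $\{|C_o|>j\}$ is determined by the answers in the first $j$ stages. Given those answers, the remaining edges are independent with their original laws. Resampling them thus preserves $\pi$ on $\cX_j$, and so
\[
\sum_{y\in\cX_j}\pi(y)U_y(\{1,\dots,j\})=\sum_{y\in\cX_j}\pi(y)u(y).
\]

(ii) If $k<j$, then $o$ and $\chi$ are recorded in $z$. If $k=j$, then $a=0$, so $\chi$ is not needed, and $o$ is the root of both $x$ and $x'$. In either case, either triple lets us rerun the first $a+k$ stages. We thereby recover $v_I$, $v_{I''}$ and, by Lemma \ref{lem:exchange}, the other triple.

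For fixed $o$, the map $(\omega,\xi)\mapsto(\chi,\sigma)$ is $\Split$ with the triple $(0,a,k)$. It is therefore injective and preserves $\bP\otimes\bP$. So the mass of $(o,\chi,\sigma,\tilde\sigma)$ is at most
\[
\frac{h_j}{NZ}\,\bP(\chi)\bP(\sigma)\bP(\tilde\sigma).
\]
When $k=j$ we sum over $\chi$. In both cases, the mass of $(z,x,\tilde\sigma)$ is at most
\[
\frac{h_j}{h_{j-k}}\,\pi(z)\,\bP(\sigma)\bP(\tilde\sigma).
\]
By the definition of $\pi$ and Lemma \ref{lem:exchange},
\[
\bP(\sigma)\bP(\tilde\sigma)=\frac{NZ^2}{h_k}\,\pi(x)\pi(\emptyset)\bP(\tilde\sigma)=\frac{N^2Z^2}{h_bh_c}\,\pi(x')\pi(x'').
\]
The indices $j-k$, $b$ and $c$ are all less than $\ell$. By \eqref{eq:admissible} and two uses of (H2),
\[
\frac{h_j}{h_{j-k}h_bh_c}\le64\,\frac{\tau_{j-k}\tau_b\tau_c}{\tau_j}\le64K^2 .
\]
Similarly, $h_j/(h_{j-k}h_k)$ is at most $16K$ if $k<j$, and it equals $1$ if $k=j$. Since $Z\le m+1$, we obtain \eqref{eq:dom}.
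\end{proof}

\section{Monte Carlo convergence}\label{app:conv}

Throughout this appendix, $F:\cX^M\to[0,1]$ is a symmetric function. Let $(\eta^0,\eta^1)$ be one step of the stationary chain, and put
\[
\cE(F)=\E|F(\eta^0)-F(\eta^1)|,\qquad \cD(F)=\tfrac12\E\big(F(\eta^0)-F(\eta^1)\big)^2 .
\]
For $w\in\cX^{M-1}$ and $x\in\cX$, let $\Delta(w,x)=|F(w,x)-F(w,\emptyset)|$. The \emph{influence} of $x$ is
\[
\iota(x)=\E\,\Delta(w,x),\qquad w\sim\pi^{\otimes(M-1)} .
\]
Write $J_k=\sum_{x\in\cX_k}\pi(x)\iota(x)$ and $J=\sum_{k=1}^\ell J_k$. Since $\iota(\emptyset)=0$, the number $J$ is the mean influence of a particle.

The first lemma shows that two planted particles hardly affect the influence of a third. It is essential that the main error term is proportional to $J$.

\begin{lem}[Planting]\label{lem:plant}
Let $\lambda\le\kappa\,\pi^{\otimes3}$ be a measure on triples $(x_1,x_2,x_3)$, and let $\eta\sim\pi^{\otimes(M-3)}$. For every $s>0$,
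\[
\Big|\lambda\big[\E\,\Delta((\eta,x_1,x_2),x_3)\big]-\lambda[\iota(x_3)]\Big|\le sJ+\beta,\qquad\text{where }\beta=2\kappa e^{-2rs^2/\kappa^2}.
\]
\end{lem}

\begin{proof}
Let $\varphi\in[0,\kappa]$ be the density of $\lambda$ with respect to $\pi^{\otimes3}$, and let $w_1,\dots,w_{2r},x$ be independent with law $\pi$. Put
\[
\bar\varphi=\frac1r\sum_{i=1}^r\varphi(w_{2i-1},w_{2i},x),\qquad \rho(x)=\E[\bar\varphi\mid x].
\]
The function $\Delta$ is symmetric in $w$. Hence the two terms being compared are $\E[\bar\varphi\,\Delta(w,x)]$ and $\E[\rho(x)\Delta(w,x)]$.

Given $x$, the variable $\bar\varphi$ is an average of $r$ independent variables in $[0,\kappa]$. By Hoeffding's inequality, $|\bar\varphi-\rho(x)|>s$ with probability at most $2e^{-2rs^2/\kappa^2}$. On that event, use $|\bar\varphi-\rho(x)|\Delta\le\kappa$. Off it, use $\E\Delta=J$.
\end{proof}

\begin{lem}\label{lem:influence}
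With the constants in \eqref{eq:constants}, $J\le A\,\cE(F)+\gamma$.
\end{lem}

\begin{proof}
A refresh move replaces a particle with label $1$ by $\emptyset$ with probability $1/(1+h_1\tau_1)\ge1/2$. Refresh moves have probability $1/4$, so
\begin{equation}\label{eq:J1}
J_1\le8\,\cE(F).
\end{equation}

Now fix $j\ge2$ and $\theta$, write $\mu=\mu_{j,\theta}$, and let $\eta\sim\pi^{\otimes(M-3)}$. The triangle inequality and the symmetry of $F$ give
\begin{equation}\label{eq:triangle}
\Delta((\eta,z,\emptyset),x)\le|F(\eta,z,x,\emptyset)-F(\eta,z,x',x'')|+\Delta((\eta,z,x'),x'')+\Delta((\eta,z,\emptyset),x').
\end{equation}

Consider the first term on the right. For each $(z,x,\tilde\sigma)$ in the support of $\mu$, the change from $(z,x,\emptyset)$ to $(z,x',x'')$ is a valid split with parameters $(o,v_I,v_{I''},a,b,c)$. The chain selects a split with these parameters with probability $1/(8m^3N^3)$. As $F$ is symmetric, the choice of the three coordinates is immaterial. Comparing \eqref{eq:dom} with \eqref{eq:balance}, we find
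\begin{equation}\label{eq:flow}
\mu\big[\E|F(\eta,z,x,\emptyset)-F(\eta,z,x',x'')|\big]\le8\kappa m^3N^3\,\cE(F).
\end{equation}

The other three terms in \eqref{eq:triangle} are covered by Lemma \ref{lem:plant}. Indeed, by \eqref{eq:dom}, the images of $\mu$ under $(z,x',x'')$ and $(z,\emptyset,x)$ are at most $\kappa_0\pi^{\otimes3}$; for the second we sum over $\tilde\sigma$. Summing over $x''$ and using $\pi(\emptyset)\ge1/(m+1)$ shows that the image under $(z,\emptyset,x')$ is at most $\kappa\pi^{\otimes3}$. Integrating \eqref{eq:triangle} therefore gives
\begin{equation}\label{eq:onesplit}
\mu[\iota(x)-\iota(x')-\iota(x'')]\le8\kappa m^3N^3\,\cE(F)+3sJ+3\beta .
\end{equation}
The images of $\mu$ under $x'$ and $x''$ are at most $\kappa\pi$. By \eqref{eq:J1},
\begin{equation}\label{eq:leaves}
\mu\big[\one_{\{b=1\}}\iota(x')+\one_{\{c=1\}}\iota(x'')\big]\le2\kappa J_1\le16\kappa\,\cE(F).
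\end{equation}

Add \eqref{eq:onesplit} and \eqref{eq:leaves}, and sum over $\theta$. By Lemma \ref{lem:m21}(i) with $u=\iota$, the left side becomes $J_j$. There are at most $m^4$ pairs $(j,\theta)$, so
\[
J\le8\,\cE(F)+m^4\big((8\kappa m^3N^3+16\kappa)\,\cE(F)+3sJ+3\beta\big).
\]
Take $s=1/(6m^4)$ and move $J/2$ to the left. This gives $J\le64\kappa m^7N^3\cE(F)+6m^4\beta$, and $6m^4\beta=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $\eta$ and $\eta'$ be independent with law $\Pi$. Pass from one to the other a coordinate at a time, going through $\emptyset$ in each coordinate. With Lemma \ref{lem:influence}, this gives
\begin{equation}\label{eq:iso}
\E|F(\eta)-F(\eta')|\le2MJ\le2M\big(A\,\cE(F)+\gamma\big)
\end{equation}
for every symmetric $F$ with values in $[0,1]$.

The rest is the usual Cheeger argument with a small defect; compare \cite{LS}. Let $f_+$ and $f_-$ be the positive and negative parts of $F$ minus a median, and let $f$ be either of them. Norms are taken in $L^2(\Pi)$. Since $\Pi(f=0)\ge1/2$, we have $\|f\|^2\le\E|f^2(\eta)-f^2(\eta')|$. By the Cauchy--Schwarz inequality, $\cE(f^2)\le2\|f\|\sqrt{2\cD(f)}$. Applying \eqref{eq:iso} to $f^2$,
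\[
\|f\|^2\le4\sqrt2\,MA\,\|f\|\sqrt{\cD(f)}+2M\gamma\le\tfrac12\|f\|^2+16M^2A^2\cD(f)+2M\gamma .
\]
As $\cD(f_+)+\cD(f_-)\le\cD(F)$, we conclude that
\begin{equation}\label{eq:poincare}
\Var_\Pi(F)\le\|f_+\|^2+\|f_-\|^2\le32M^2A^2\,\cD(F)+8M\gamma .
\end{equation}

By Lemma \ref{lem:rev}, the function $F_t=Q^tF$ is again symmetric with values in $[0,1]$. Put $V_t=\Var_\Pi(F_t)$. The spectrum of $Q$ lies in $[0,1]$, so \eqref{eq:poincare} gives
\[
V_t-V_{t+1}=\langle F_t,(1-Q^2)F_t\rangle\ge\langle F_t,(1-Q)F_t\rangle=\cD(F_t)\ge\frac{V_t-8M\gamma}{32M^2A^2}.
\]
Hence $V_t\le8M\gamma+e^{-t/(32M^2A^2)}$. Since $\nu\le3\Pi$,
\[
|\nu Q^t[F]-\Pi[F]|\le3\,\Pi\big[\,|F_t-\Pi[F]|\,\big]\le3V_t^{1/2}.
\]
Both $\nu Q^t$ and $\Pi$ are exchangeable. Their total variation distance is therefore attained by the indicator of a symmetric set, which we take as $F$.
\end{proof}

\section{Estimates on the lattice}\label{app:lattice}

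Write $t_k=T_{k+1}(p)$ for the probability that the origin of $\Z^d$ lies in an open tree with $k$ edges. Order the vertices lexicographically.

\begin{proof}[Proof of Lemma \ref{lem:torus}]
A tree through the origin with at most $n-1$ edges lies in $[-(n-1),n-1]^d$, whether on the torus or in $\Z^d$. By transitivity, $\tau_k=t_k$ for $k\le m$.

In $\Z^d$, let $B_k^+$ be the event that the origin is the smallest vertex of an open tree with $k$ edges. Define $B_k^-$ in the same way with the largest vertex. Translation invariance and a union bound give $\bP_p(B_k^\pm)\ge t_k/(2k+1)^d$.

The events $B_k^-$ and $B_l^+$ depend on disjoint sets of edges. When both occur, the two trees meet only at the origin and form a tree with $k+l$ edges. Thus $t_kt_l\le(2k+1)^d(2l+1)^d\,t_{k+l}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rate}]
Fix $k\ge1$. By a union bound and translation, there is $x\ne0$ such that an open tree with $k$ edges, smallest vertex $0$ and largest vertex $x$ exists with probability at least $t_k/(2k+1)^{2d}$. The translates of this event by multiples of $x$ are independent. Hence $t_{ik}\ge(t_k/(2k+1)^{2d})^i$ for all $i\ge1$. By monotonicity,
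\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac{-\log t_n}{n}\le\frac{-\log t_k+2d\log(2k+1)}{k}.
\end{equation}

For the other direction we use balanced splitting, as is done for trees and polyominoes in \cite{JvR,Bui}. A tree with $k\ge3$ edges is the union of two edge-disjoint subtrees with a common vertex, each having at least $k/3$ edges. To see this, group the branches at a centroid.

The BK inequality \cite{BK} states that two increasing events occur on disjoint sets of open edges with probability at most the product of their probabilities. Summing over the position of the common vertex,
\[
t_k\le(3k)^d\sum_{k/3\le l\le2k/3}t_l\,t_{k-l}.
\]
Put $D=3^{3d+2}$, and let $\alpha$ be the largest real number such that
\begin{equation}\label{eq:induct}
t_k\le e^{-\alpha k}/(Dk^{d+1})
\end{equation}
for all $j\le k<3j$. Then \eqref{eq:induct} holds for every $k\ge j$. Indeed, for $k\ge3j$, induction gives
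\[
t_k\le\frac{(3k)^d\,k\,e^{-\alpha k}}{D^2(k/3)^{2d+2}}=\frac{e^{-\alpha k}}{Dk^{d+1}}.
\]
Therefore
\[
\liminf_{n\to\infty}\frac{-\log t_n}{n}\ge\alpha\ge\min_{j\le k<3j}\frac{-\log t_k}{k}-\frac{\log\big(D(3j)^{d+1}\big)}{j}.
\]
Combine this with \eqref{eq:upper} at the minimising $k$. Letting $j\to\infty$ shows that the limit exists, and the two inequalities then give the stated bound.
\end{proof}

\end{document}
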